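# Multiphase composites of minimal conductivity in three dimensions: An exact bound for arbitrary microstructures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a lower bound on the energy of a three-dimensional composite of any number of isotropic conductors. The bound contains a cubic null Lagrangian and holds for every measurable layout. For two materials and an ideal conductor it gives the exact minimum of the isotropic effective conductivity at all volume fractions. Cherkaev and Gibiansky recently derived this value from their conjecture that optimal fields are positive semidefinite. We remove the assumption and prove the conjecture. If the ideal conductor occupies a sufficiently large fraction, the bound is exact for any number of materials and every anisotropic loading. The proof replaces the planar sign condition on the Jacobian, which is false in space, by a trial current built from two convex potentials.

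*Keywords:* Multimaterial composites; Bounds for effective properties; Null Lagrangians; Convex potentials; High-rank laminates

## 1. Introduction

**Significance of the problem.** The bounds of Hashin and Shtrikman (1962) give the extreme conductivities of an isotropic mixture of two materials. For three materials they cannot always be exact: as the fraction of the poorest conductor tends to zero, the lower bound continues to depend on its conductivity (Milton, 1981). The question is what replaces them. In this paper we answer it in three dimensions, for all microstructures and all volume fractions, when the third material is an ideal conductor.

**Background of the research.** The planar theory rests on a sign condition. Nesi (1995) improved the translation bound by using the fact that the Jacobian of the potentials does not change sign, see Alessandrini and Nesi (2001). For two materials and an ideal conductor, Cherkaev (2009) found structures that attain the resulting isotropic bound, and Cherkaev and Zhang (2011) treated anisotropic loadings. Cherkaev and Dzierżanowski (2013) carried this program over to plane elasticity, where void plays the part of the ideal conductor. They combined a sign-constrained translation bound with laminates that match it at high porosity. Their paper is our starting point.

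In space the sign condition fails (Briane, Milton and Nesi, 2004). Briane and Nesi (2004) recovered it for laminates and proved Nesi's bound for a restricted class of composites. Other improvements of the Hashin–Shtrikman bounds are due to Talbot, Willis and Nesi (1995) and Silvestre (2010). The range in which the three-material Hashin–Shtrikman bound is attained was determined by Albin and Cherkaev (2006) and Liu (2011).

The closest work is Cherkaev and Gibiansky (2026). They add the determinant to the translation and restrict the field to positive semidefinite matrices. For two materials and an ideal conductor they obtain a bound with five regimes, together with sphere assemblages that attain it. The restriction is their Conjecture (H), so the validity of their bound for general layouts was left open. The form of the translation below and the value in Theorem 2 are theirs. New here are the proof for arbitrary layouts, the proof of (H), and the exact result for many materials and anisotropic loadings.

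Our proof does not study the sign of the true field. For a given layout it solves two fully nonlinear elliptic equations, the second in coordinates defined by the first, and forms a divergence-free trial current from the solutions. Convex potentials were used for determinant inequalities by Šverák (1992), and Hessian fields for multiphase bounds by Silvestre (2010) and Liu (2011).

## 2. Problem setting

### 2.1. Notation

Let $Y=[0,1]^3$ be the periodicity cell and $\langle\cdot\rangle$ the average over it. A *layout* is a measurable periodic function $k(x)$ with values $0<k_1<\dots<k_n$ and $\infty$. The volume fractions are $m_1,\dots,m_n>0$ and $m_\infty=1-\sum m_i\ge0$.

The loading $E_0$ is a symmetric positive definite $3\times3$ matrix. A field is *admissible* if $E=E_0+D\zeta$ with periodic $\zeta\in H^1_{\rm loc}(\mathbb R^3;\mathbb R^3)$, and $E=0$ a.e. where $k=\infty$. With $|E|^2=\operatorname{tr}E^TE$ and $\infty\cdot0=0$, set
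$$U(E_0)=\inf\{\langle k|E|^2\rangle:\ E\text{ admissible}\}.$$
When finite, this equals $\operatorname{tr}(K_*E_0^2)$, where $K_*$ is the effective conductivity. Let $U_{\min}(E_0,m)$ be its infimum over layouts with the given fractions.

Write $\mathcal O=[0,\infty)^3$. Inequalities between vectors are componentwise. The elementary symmetric functions of a vector, or of the eigenvalues of a matrix, are $S_1,S_2,S_3$. For multipliers $a,b,g\ge0$ define
$$G=2aS_1-2bS_2-2gS_3,\qquad \gamma(k)=\max_{e\in\mathcal O}\big[G(e)-k|e|^2\big],\qquad\gamma(\infty)=0. \tag{2.1}$$
The maximum is taken over nonnegative fields only. Over all fields it would be infinite whenever $g>0$ or $b>k$.

### 2.2. Composites of minimal energy

**Theorem 1.** *Let $a,b>0$ and $g\ge0$. For every layout and every admissible field,*
$$\langle k|E|^2\rangle\ \ge\ L(a,b,g):=G(E_0)-\sum_{i=1}^n m_i\gamma(k_i). \tag{2.2}$$

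Thus $U_{\min}\ge B(E_0,m):=\sup L$. An ideal conductor need not be present.

For $n=2$, let $t_0\in(0,1)$ solve $4t_0^2-t_0^3=3m_2$, and put
$$m^-=\frac{k_1}{k_2}(t_0-m_2),\qquad m^+=\frac{3k_1}{k_2+2k_1}\big(m_2^{1/3}-m_2\big).$$
Since $m_2<t_0<m_2^{1/3}$, we have $0<m^-<m^+$. Define also
$$F(t,y)=k_2(t+2y)-2k_1(1-t-y)+\frac{k_1}{3m_1}\Big(3-3t^2-2\sqrt{3y(m_2-t^3)}\Big)^2 .$$

**Theorem 2.** *Let $n=2$ and $m_\infty>0$. The infimum of $\frac13\operatorname{tr}K_*$ over all layouts is $\frac13B(I,m)$, and it is approached by isotropic composites. Its value is*
$$k_{\min}=\begin{cases}
\Big(\dfrac{m_1}{3k_1}+\dfrac{m_2}{k_2+2k_1}\Big)^{-1}-2k_1, & m_1\ge m^+,\\[3mm]
\min\big\{F(t,y):\ 0<t\le m_2^{1/3},\ 0\le y\le1-t\big\}, & m^-\le m_1\le m^+,\\[2mm]
\Big(\dfrac{m_1}{3k_1}+\dfrac{m_2}{3k_2}\Big)^{-1}-2k_2, & m_1\le m^-.
\end{cases}$$

**Theorem 3.** *Fix the conductivities, $E_0$, $a,b>0$ and $g\ge0$. Suppose that the difference of the two sides of (2.2) tends to zero along a sequence of layouts and admissible fields. Then the distance of these fields from the cone of symmetric positive semidefinite matrices tends to zero in $L^2(Y)$.*

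*In particular, this holds for every minimizing sequence in Theorem 2, and the field of any optimal layout is symmetric and positive semidefinite a.e. Thus Conjecture (H) is true.*

The last theorem is the spatial counterpart of the high-porosity regime.

**Theorem 4.** *Let $n$ be arbitrary and suppose that $\sum_i m_i/k_i\le1/(12k_n)$. Then $U_{\min}(E_0,m)=B(E_0,m)$ for every loading $E_0$.*

Theorems 1 and 3 are proved in Section 3. The matching structures are built in Section 4.

## 3. Lower bound on the energy: Arbitrary layouts

### 3.1. Optimal fields in the materials

Call $e\in\mathcal O$ *optimal for $k$* if it attains the maximum in (2.1). The permutations of $(s,0,0)$, $(s,s,0)$ and $(s,s,s)$ will be called a *plate*, a *rod* and a *block* of size $s$. They have ranks 1, 2 and 3.

**Lemma 1.** *We have $\gamma(k)=\max(\gamma^1,\gamma^2,\gamma^3)$, where*
$$\gamma^1=\frac{a^2}{k},\qquad\gamma^2=\frac{2a^2}{k+b},\qquad\gamma^3=\max_{s\ge0}\big[6as-3(k+2b)s^2-2gs^3\big].$$
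*These values come from the plate of size $a/k$, the rod of size $a/(k+b)$, and the block whose size solves $a=(k+2b)s+gs^2$. For this block, $\gamma^3=3as+gs^3$.*

*Proof.* Take a maximizer with the fewest nonzero entries. When $e_3$ and $e_1+e_2$ are fixed, $G-k|e|^2$ is affine in $e_1e_2$. If $e_1,e_2$ were positive and different, their product would be interior to its range. The affine function would then be constant, and one entry could be made zero. So the nonzero entries are equal, and it remains to maximize over the size. ∎

Note that $\gamma^3\le3a^2/(k+2b)$, with equality when $g=0$. For $a>0$ it follows that:

- a plate is optimal exactly when $k\le b$;
- a rod or a block can be optimal only when $k\ge b$;
- if $g=0$, a rod is optimal only when $k=b$, and $\gamma(k)=3a^2/\min(3k,k+2b)$.

### 3.2. Convex potentials adapted to a layout

For $p\in\mathcal O$ let $\hat p=(p_2p_3,\,p_1p_3,\,p_1p_2)$. Put $\mathbf 1=(1,1,1)$ and $\mathcal D=\{p\in\mathcal O:\hat p\le\mathbf 1\}$. For a symmetric matrix $X$, let $\lambda(X)$ be the vector of its eigenvalues in increasing order.

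A subset of $\mathcal D$ is *lower* if, together with $p$, it contains all $p'\le p$ in $\mathcal D$. *Upper* sets are defined likewise. A bounded continuous function $T$ on $\mathcal D$ is *split* if $\{T>0\}$ is the disjoint union of two relatively open sets,
$$\text{a lower set }W^-\subset\{\hat p<\mathbf 1\}\quad\text{and an upper set }W^+\subset\{p>0\}.$$
Either set may be empty. The next lemma shows that a Hessian can be steered between these two sets, whatever the geometry.

**Lemma 2.** *Let a torus $\mathbb R^3/\Gamma$ be divided into finitely many measurable sets $Z_j$. Let $T_j$ be split functions, $A$ a symmetric positive definite matrix, and $\varepsilon>0$. There exist $\tau>0$ and a uniformly convex $\varphi\in C^{1,1}(\mathbb R^3)$ such that $\varphi-\frac\tau2x\cdot Ax$ is $\Gamma$-periodic, $\operatorname{cof}D^2\varphi\le I$ a.e., and*
$$\sum_j\int_{Z_j}T_j\big(\lambda(D^2\varphi)\big)_+\,dx<\varepsilon .$$

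*Proof. Step 1: an elliptic operator.* All vectors in this proof have nondecreasing entries. Fix a small $\eta>0$ and a large $\Lambda$, and set
$$h_0(p)=\max\big(\sqrt{p_2p_3},\ p_3/\Lambda\big).$$
The sets $K_j^\pm=W_j^\pm\cap\{T_j\ge\eta,\ h_0\le1\}$ are compact.

For $p\in K_j^-$ and small $\delta>0$, the vector $p+\delta\mathbf 1$ lies in $W_j^-$. Hence finitely many sets $\{p<q^l\}$, with positive $q^l\in W_j^-$, cover $K_j^-$. Add to this list a vector $q^0=\delta\mathbf 1$ so small that no $p\le q^0$ lies in $K_j^+$. Define
$$h_j(p)=\max\Big(h_0(p),\ \min_l\max_i\frac{p_i}{q_i^l}\Big).$$
This function is continuous, nondecreasing and homogeneous of degree one. Because $W_j^-$ is lower, is disjoint from $W_j^+$, and lies in $\{\hat p<\mathbf 1\}$,
$$h_j>1\ \text{ on }K_j^+,\qquad h_j<1\ \text{ on }K_j^-\cap\{p_3<\Lambda\}. \tag{3.1}$$
Choose a continuous partition of unity $\theta_j$ on the torus that agrees with the indicators of the $Z_j$ outside a set of measure $\eta$. Put
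$$h(x,X)=\sum_j\theta_j(x)\,h_j(\lambda(X)_+).$$
Then $h$ is continuous and nondecreasing in the symmetric matrix $X$, and $h(x,X)\ge h_0(\lambda(X)_+)$.

*Step 2: solution of the equation.* For $\delta>0$ consider, on the torus,
$$\min\{\lambda_1(A+D^2v),\ h(x,A+D^2v)-\delta v\}=0$$
in the viscosity sense, with subsolutions satisfying "$\ge0$". The constants $c_-=\min_xh(x,A)/\delta$ and $c_+=\max_xh(x,A)/\delta$ are a subsolution and a supersolution.

Let $v_\delta$ be the supremum of the subsolutions between $c_-$ and $c_+$. Its upper semicontinuous envelope is again such a subsolution (Crandall, Ishii and Lions, 1992, Lemma 4.2), so it equals $v_\delta$. The viscosity inequality $\lambda_1(A+D^2v_\delta)\ge0$ says that $\frac12x\cdot Ax+v_\delta$ is convex. Being periodic, the $v_\delta$ are therefore uniformly Lipschitz.

The function $v_\delta$ is also a supersolution. At a point where $v_\delta=c_+$, this is inherited from $c_+$. At any other point, failure would allow a small increase of $v_\delta$ within the class of subsolutions (ibid., Lemma 4.4).

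Now let $\delta\to0$, as is usual for cell problems (Evans, 1992). Along a subsequence, $\delta v_\delta$ tends to a constant $1/\tau>0$, and $v_\delta-v_\delta(0)$ tends uniformly to some $v$. By stability and homogeneity, the convex function $\varphi=\tau(\frac12x\cdot Ax+v)$ is a viscosity solution of
$$\min\{\lambda_1(D^2\varphi),\ h(x,D^2\varphi)-1\}=0. \tag{3.2}$$

*Step 3: bounds on the Hessian.* We use convexity in the inverse Hessian, an idea of Alvarez, Lasry and Lions (1997). The Legendre transform $\varphi^*$ is twice differentiable a.e. Let $X$ be its Hessian at such a point $y$, and let $\delta>0$. A quadratic with Hessian $X+\delta I$ touches $\varphi^*$ locally from above at $y$. Hence a quadratic with Hessian $(X+\delta I)^{-1}$ touches $\varphi$ locally from below at $\nabla\varphi^*(y)$.

This Hessian is positive definite, so (3.2) gives $h_0(\lambda((X+\delta I)^{-1}))\le1$. Letting $\delta\to0$, we obtain
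$$X\in\mathcal C:=\{X\ge I/\Lambda:\ \lambda_1(X)\lambda_2(X)\ge1\}.$$
The set $\mathcal C$ is convex. Indeed, $\sqrt{\lambda_1\lambda_2}$ is the minimum over planes $\Pi$ of the concave functions $\sqrt{\det X|_\Pi}$. The set is also stable under adding positive semidefinite matrices.

The singular part of the measure $D^2\varphi^*$ is nonnegative, so the mollifications of $\varphi^*$ have Hessians in $\mathcal C$. They converge uniformly, because $\varphi^*$ is a quadratic plus a periodic function. Their Legendre transforms are smooth, converge uniformly to $\varphi$, and have Hessians at most $\Lambda I$ with cofactors at most $I$. By weak continuity of minors,
$$\varphi\in C^{1,1},\qquad D^2\varphi\le\Lambda I,\qquad\operatorname{cof}D^2\varphi\le I .$$

*Step 4: conclusion.* Equation (3.2) now holds a.e. Take a point of $Z_j$ where it holds and $\theta_j=1$, and put $p=\lambda(D^2\varphi)$. Then $h_0(p)\le1$ and $h_j(p)\ge1$, with $h_j(p)=1$ if $p>0$. By (3.1), either $T_j(p)<\eta$ or $p_3=\Lambda$.

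Averaging the cofactor bound gives $\tau^2\operatorname{cof}A\le I$. So the mean of $\operatorname{tr}D^2\varphi$ is bounded in terms of $A$ alone, and $\{p_3=\Lambda\}$ has measure $O(1/\Lambda)$. The $T_j$ are bounded, so the integral in the lemma is $O(\eta+1/\Lambda)$.

Finally, replace $\varphi$ by $(1-\delta)\varphi+\delta'x\cdot Ax$ with $0<\delta'\ll\delta\ll1$. This makes it uniformly convex and keeps the other properties. ∎

### 3.3. Pointwise inequalities

Replacing $k$, $E$, $g$ by $k/b$, $bE/a$, $ga/b^2$ multiplies both sides of (2.2) by $b/a^2$. For the rest of Section 3 we therefore take $a=b=1$. With $\kappa=\sqrt{1+g}$,
$$G(e)=2-2S_3(\mathbf 1-e)-2\kappa^2S_3(e). \tag{3.3}$$
Thus $\frac12DG(E)=\operatorname{cof}(I-E)-\operatorname{cof}(\kappa E)$. The trial current will likewise be a difference of two cofactors.

For $p,q\in\mathcal O$, the deviation of $S_3$ at $q$ from its tangent plane at $p$ is
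$$\beta(p,q)=S_3(q)-\hat p\cdot q+2S_3(p).$$
Expansion gives the following identities, which also hold with the indices permuted:
$$q_3\,\beta(p,q)=(\hat q_1-\hat p_1)(\hat q_2-\hat p_2)-\hat p_3(q_3-p_3)^2, \tag{3.4}$$
$$\beta(p,q)=q_1(\hat q_1-\hat p_1)+p_1\sigma,\qquad\sigma=\frac{\partial\beta}{\partial p_1}=2p_2p_3-p_2q_3-p_3q_2, \tag{3.5}$$
$$\beta(\tau q,q)=(1-\tau)^2(1+2\tau)S_3(q)\ge0\qquad(\tau\ge0). \tag{3.6}$$
Say that $p$ is *below* $q$ if $\beta(p,q)>0$ and $\hat p<\hat q$. Say that it is *above* $q$ if $\beta(p,q)>0$ and $\hat p>\hat q$.

**Lemma 3.** *If $\beta(p,q)>0$, then $p$ is below or above $q$. Suppose that $p$ is below $q$ and $0\le p'\le p$, or that $p$ is above $q$ and $p'\ge p$. Then $p'$ is on the same side of $q$, and $\beta(p',q)\ge\beta(p,q)$.*

*Proof.* If $q>0$, (3.4) shows that the three differences $\hat q_i-\hat p_i$ have the same strict sign. If $q_3=0$, say, then $\beta=p_3(2p_1p_2-p_1q_2-p_2q_1)>0$. This forces $p>0$ and $q_1q_2<p_1p_2$, so $\hat p>\hat q$.

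If $p$ is below $q$, then $\sigma\le2\hat p_1-2\sqrt{\hat p_1\hat q_1}\le0$. If $p$ is above $q$, then (3.5) gives $\sigma>0$. Now change the entries of $p$ one at a time. ∎

For $\mu\in\mathcal D$ put
$$N(\mu)=\beta(\mu,\mathbf 1)=1-S_2(\mu)+2S_3(\mu).$$
For $1\le k<\infty$ set $\kappa_0=\min(\kappa,2k)$ and
$$V_k(\mu)=\max_{e\in\mathcal O}\big[2\hat\mu\cdot e-k|e|^2-2\kappa_0^2S_3(e)\big].$$
Set $V_\infty=0$, and define
$$T_k=V_k+2N-\gamma(k)\quad(1\le k\le\infty),\qquad T_k=\max(T_1,-N)\quad(k<1).$$
These are continuous functions of $\hat\mu\in[0,1]^3$, so they are bounded.

**Lemma 4.** *Every $T_k$ is split.*

*Proof.* For $k=\infty$, apply Lemma 3 with $q=\mathbf 1$ and take $W^+=\emptyset$.

Let $1\le k<\infty$, and let $G_0$ be (3.3) with $\kappa_0$ in place of $\kappa$. We first check that
$$R(e):=k|e|^2+\gamma(k)-G_0(e)\ge0\qquad\text{on }\mathcal O.$$
Only the case $\kappa_0=2k$ needs proof. Put $\eta=1/(k+1)\le\frac12$. Since $\gamma(k)\ge2\eta\ge1/k$, by Lemma 1 it suffices to test blocks. For the block of size $\eta x$,
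$$\frac R\eta\ge2-6x+3(1+\eta)x^2+8(1-2\eta)x^3=\eta(2-3x)^2+(1-2\eta)(2-6x+3x^2+8x^3).$$
This is nonnegative because $1+1+8x^3\ge6x$.

As $\hat\mu\le\mathbf 1$, the maximum defining $V_k$ is attained in $[0,1]^3$. Hence $T_k(\mu)=\max_{e\in[0,1]^3}f(\mu,e)$, where
$$f(\mu,e)=2\hat\mu\cdot e-k|e|^2-2\kappa_0^2S_3(e)+2N(\mu)-\gamma(k)=2\beta(\mu,\mathbf 1-e)-R(e).$$
Let $W^-$ consist of those $\mu$ that are below $\mathbf 1-e$ for some $e\in[0,1]^3$ with $f(\mu,e)>0$. Define $W^+$ in the same way with "above". These sets are open, and Lemma 3 gives all the other required properties except disjointness.

Suppose that $\mu$ lies in both, and write $d=\hat\mu$. The set $\{e\in[0,1]^3:f(\mu,e)>0\}$ then has two nonempty, relatively open and closed parts, according to whether $\mu$ is below or above $\mathbf 1-e$. Let $e^-$ and $e^+$ maximize $f$ on these parts, and put $q^\pm=\mathbf 1-e^\pm$. Both are local maxima on the cube, so
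$$ke_i^\pm=(d_i-\kappa_0^2\hat e_i^\pm)_+,\qquad\hat q^+<d<\hat q^-. \tag{3.7}$$
There are three cases.

(i) *An entry of $e^-$ vanishes*, say $e_3^-=0$. Then $e_i^-=d_i/k\ge e_i^+$ for $i=1,2$. Thus $\hat q_3^-\le\hat q_3^+$, contrary to (3.7).

(ii) *Both $e^\pm$ are positive.* By (3.7) they are interior points of the cube. The Hessian of $f$ is negative semidefinite at both and is affine in $e$. So $f$ is concave on the segment between these two critical points, and hence constant on it. The segment then connects the two parts, which is impossible.

(iii) *$e^->0$ and an entry of $e^+$ vanishes*, say $e_3^+=0$. Write $e=e^-$, $q=q^-$ and $\omega=\kappa_0^2/k$. By (3.7), $e_1^+=e_1+\omega e_2e_3$ and $e_2^+=e_2+\omega e_1e_3$. Therefore
$$\hat q_1-\hat q_1^+=e_3(\omega e_1-q_2),\qquad\hat q_2-\hat q_2^+=e_3(\omega e_2-q_1),$$
and both numbers are positive. Identity (3.4), applied to $q$ and to $q^+$, gives
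$$\sqrt{(\hat q_1-d_1)(\hat q_2-d_2)}>\sqrt{d_3}\,|q_3-\mu_3|,\qquad\sqrt{(d_1-\hat q_1^+)(d_2-\hat q_2^+)}>\sqrt{d_3}\,|1-\mu_3|.$$
Add these inequalities. Use the Cauchy–Schwarz inequality on the left and the triangle inequality on the right, and divide by $e_3=1-q_3$. The result is
$$\sqrt{(\omega e_1-q_2)(\omega e_2-q_1)}>\sqrt{d_3}.$$
By (3.7), also $\sqrt{q_2q_1}>\sqrt{d_3}$. Adding these two inequalities and using Cauchy–Schwarz once more gives $\omega\sqrt{e_1e_2}>2\sqrt{d_3}$. But $d_3=ke_3+\kappa_0^2e_1e_2$. Hence $\omega>2\kappa_0$, that is, $\kappa_0>2k$, a contradiction.

It remains to treat $k<1$. Take the two sets of $T_1$ and add $\{N<0\}$ to $W^+$. By (3.5) with $q=\mathbf 1$, the inequality $N<0$ implies $\mu_i>0$ and $\partial N/\partial\mu_i<0$ for every $i$. So $\{N<0\}$ is an open upper set of positive vectors.

This set does not meet $W^-$. Indeed, if $\mu$ is below some $q\le\mathbf 1$, then $\partial\beta/\partial q_i=\hat q_i-\hat\mu_i$ stays positive as $q$ increases to $\mathbf 1$. Thus $N(\mu)\ge\beta(\mu,q)>0$. ∎

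For $\mu,\nu\in\mathcal D$ put $p=(\mu_1\nu_3,\mu_2\nu_2,\mu_3\nu_1)$, so that $\hat p\le\hat\mu$. Define
$$\Theta_k(\mu,\nu)=\frac{|\hat\mu-\hat p|^2}{k}+\frac4\kappa S_3(p)-V_k(\mu)\quad(1\le k\le\infty),\qquad\Theta_k=\Theta_1\quad(k<1).$$
This is a continuous function of $(\hat\mu,\hat\nu)\in[0,1]^6$.

**Lemma 5.** *For every positive $\mu\in\mathcal D$, the function $\Theta_k(\mu,\cdot)$ is split.*

*Proof.* For $k=\infty$ take $W^-=\emptyset$ and $W^+=\{\nu>0\}$. For $1\le k<\infty$, $\Theta_k$ is the maximum over $e\in\mathcal O$ of
$$2(\hat\mu-\hat p)\cdot e-k|e|^2+\frac4\kappa S_3(p)-V_k=\frac2\kappa\beta(p,\kappa e)-\big[V_k-2\hat\mu\cdot e+k|e|^2+2\kappa^2S_3(e)\big]. \tag{3.8}$$
The bracket is nonnegative and does not depend on $\nu$. Put $\nu$ in $W^-$ or $W^+$ if $p$ is, respectively, below or above $\kappa e$ for some $e$ that makes (3.8) positive.

These sets are open. By Lemma 3 they cover $\{\Theta_k>0\}$ and are lower and upper, and $W^+\subset\{\nu>0\}$. They are disjoint because (3.8) is concave in $e$, so the set where it is positive is connected. For the same reason, if $\nu\in W^-$, then $p$ is below $\kappa e$ for the maximizer $e=(\hat\mu-\hat p)/k$. This forces $e>0$, and hence $\hat\nu<\mathbf 1$. ∎

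### 3.4. The trial current

*Proof of Theorem 1.* Let $e=\lambda(E_0)$, and suppose first that $e_3\ge1$. Then $G(E_0)\le2e_3$. Since $\gamma(k)\ge1/k$,
$$\langle k|E|^2+\gamma(k)\rangle\ge2\langle|E|\rangle\ge2|E_0|>G(E_0). \tag{3.9}$$
We may therefore assume $0<E_0<I$. Fix $\varepsilon>0$.

*First potential.* Apply Lemma 2 to the layout, with the functions $T_k$ and $A=I-E_0$. We obtain $\varphi$ such that $M=D^2\varphi$ and $\mu=\lambda(M)$ satisfy
$$\langle T_k(\mu)_+\rangle<\varepsilon,\qquad\langle M\rangle=\tau(I-E_0).$$
The map $\Phi=\nabla\varphi$ is bi-Lipschitz from $\mathbb R^3/\mathbb Z^3$ onto $\mathbb R^3/\langle M\rangle\mathbb Z^3$.

*Second potential.* Divide $Y$ into finitely many measurable sets $Z$ on which $k$ is constant and $|\Theta_k(\mu(x),\cdot)-\Theta_k(\mu_Z,\cdot)|<\varepsilon/2$ for a fixed positive $\mu_Z\in\mathcal D$. Apply Lemma 2 on the image torus, with the sets $\Phi(Z)$, the functions $\Theta_k(\mu_Z,\cdot)$, and $A=E_0(I-E_0)^{-1}$. Call the resulting potential $\psi$, and put $H=(D^2\psi)\circ\Phi$ and $\nu=\lambda(H)$. Since $\Phi$ is already fixed and bi-Lipschitz, we can choose the tolerance so that
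$$\langle\Theta_k(\mu,\nu)_+\rangle<\varepsilon .$$
The Lipschitz map $\nabla\psi\circ\Phi$ has the periodic gradient $P=HM$, and $\langle P\rangle$ is a positive multiple of $E_0$.

*The current.* Set
$$J=\operatorname{cof}M-\operatorname{cof}P=(I-\operatorname{cof}H)\operatorname{cof}M .$$
It is bounded, and its rows are divergence-free by Piola's identity. Every admissible field therefore satisfies
$$\langle k|E|^2\rangle=2\langle J\rangle:E_0-\langle|J|^2/k\rangle+\langle k|E-J/k|^2\rangle. \tag{3.10}$$
Minors of periodic gradients commute with averaging. Work in the eigenbasis of $E_0$, and identify diagonal matrices with vectors. Then (3.3) and (3.6) give
$$\begin{aligned}2\langle J\rangle:E_0+\Big\langle2N(\mu)+\frac4\kappa\det P\Big\rangle&=G(E_0)+2\beta(\langle M\rangle,I-E_0)+\frac2\kappa\beta(\langle P\rangle,\kappa E_0)\\&\ge G(E_0).\end{aligned} \tag{3.11}$$

*Pointwise estimate.* Symmetric matrices satisfy $\operatorname{tr}XX'\le\lambda(X)\cdot\lambda(X')$, with equality only if they commute (Theobald, 1975). Apply this to $(I-\operatorname{cof}H)^2$ and $(\operatorname{cof}M)^2$. Since $0\le\operatorname{cof}H\le I$, we get
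$$\Delta:=|\hat\mu-\hat p|^2-|J|^2\ge0,$$
where $p=(\mu_1\nu_3,\mu_2\nu_2,\mu_3\nu_1)$ as before. Note that $S_3(p)=\det P$. Put
$$\Xi_k=\frac{|\hat\mu-\hat p|^2}k+2N(\mu)+\frac4\kappa\det P-\gamma(k).$$
For $k\ge1$ we have $\Xi_k=T_k+\Theta_k$. For $k\le1$ we have $\gamma(k)=1/k$, so
$$\Xi_k=\Xi_1+\Big(\frac1k-1\Big)\big(|\hat\mu-\hat p|^2-1\big)\le\Xi_1+\Big(\frac1k-1\Big)(\Xi_1-2N).$$
In both cases $\Xi_k\le C\big((T_k)_++(\Theta_k)_+\big)$, with $C$ depending only on $k_1$. Combining this with (3.10) and (3.11) yields
$$\langle k|E|^2\rangle\ge G(E_0)-\langle\gamma(k)\rangle+\langle\Delta/k\rangle+\langle k|E-J/k|^2\rangle-2C\varepsilon. \tag{3.12}$$
As $\varepsilon$ is arbitrary, (2.2) follows. ∎

*Proof of Theorem 3.* The gap in (3.9) does not depend on the layout, so the hypothesis forces $E_0<I$ in the normalized variables. Construct $J$ for each layout of the sequence, with $\varepsilon\to0$. By (3.12),
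$$\langle\Delta/k\rangle\to0,\qquad\langle k|E-J/k|^2\rangle\to0.$$
Both $\Delta$ and $J$ are continuous functions of the pair $(\operatorname{cof}H,\operatorname{cof}M)$, which ranges over the compact set of pairs of matrices between $0$ and $I$. Where $\Delta=0$, the two nonnegative factors of $J$ commute. Then $J$ belongs to the cone $\mathbb S_+$ of symmetric positive semidefinite matrices.

By compactness, for every $\eta>0$ there is $C_\eta$ such that $\operatorname{dist}^2(J,\mathbb S_+)\le\eta+C_\eta\Delta$. Since $E=0$ in the ideal conductor, $\langle\operatorname{dist}^2(E,\mathbb S_+)\rangle\to0$.

Section 4.2 provides multipliers with $a,b>0$ and $L=U_{\min}(I,m)$. The conclusion therefore applies to the minimizing sequences in Theorem 2. For an optimal layout, take a constant sequence. ∎

## 4. Optimal microstructures

### 4.1. Laminates of blocks, rods and plates

We work in the eigenbasis of $E_0$. By a *laminate* we mean a finite weighted family of vectors in $\mathcal O$ obtained from $\lambda(E_0)$ by successive splittings. Each splitting replaces a vector by two vectors that have it as their weighted mean and differ in at most one entry. A material is assigned to each final vector, and the ideal conductor may be assigned only to $0$.

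Splittings preserve the means of $S_1,S_2,S_3$. By (2.1), the energy of a laminate is thus at least $L(a,b,g)$ for all multipliers. Call the laminate *tight* if, for some multipliers with $a,b>0$, each of its fields is optimal for its material. Its energy is then $L(a,b,g)=B(E_0,m)$.

**Lemma 6.** *Suppose that tight laminates exist for the fractions $(1-\eta)m_1,\dots,(1-\eta)m_n$, for all small $\eta>0$. Then $U_{\min}(E_0,m)=B(E_0,m)$. If $E_0=I$, the infimum is approached by isotropic composites.*

*Proof.* The usual realization of laminates (Dacorogna, 2008) gives uniformly Lipschitz maps $\zeta$ vanishing on $\partial Y$, such that $E_0+D\zeta$ equals the final fields on disjoint sets whose measures tend to the weights. Put material 1 in the remaining small set.

The fractions of the finite conductors are then below $m_i$. Raise them to $m_i$ by replacing part of the ideal conductor. The trial field vanishes there, so its energy does not change. Hence $U_{\min}(E_0,m)\le B(E_0,(1-\eta)m)$.

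The function $B$ is convex in $m\in(0,\infty)^n$. It is finite because $\gamma(k)\ge a^2/k$, and so it is continuous. Let $\eta\to0$ and use Theorem 1.

If $E_0=I$, fill a fundamental domain of the symmetry group of the cube, up to a null set, with scaled copies of this construction. Extend by symmetry. The fractions and the trial energy are unchanged, and $K_*$ is scalar. ∎

The next construction is a laminate version of the block structures of Gibiansky and Sigmund (2000).

**Lemma 7.** *Consider finitely many blocks, rods and plates $e^\alpha$, with weights $w_\alpha>0$, ranks $r_\alpha$ and sizes $s_\alpha\ge\lambda_3(E_0)$. Assume that $s_\alpha\le s_{\alpha'}$ whenever $r_\alpha>r_{\alpha'}$, and that*
$$\sum_\alpha w_\alpha S_j(e^\alpha)=S_j(E_0),\qquad j=1,2,3. \tag{4.1}$$
*Then there is a laminate consisting of permutations of the $e^\alpha$, with total weights $w_\alpha$, and of the vector $0$.*

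*Proof.* Proceed in stages $r=3,2,1$. Before stage $r$, the fields of higher rank have been produced. Each unfinished vector has at most $r$ nonzero entries, and none of them exceeds a size still to be produced. By (4.1), the weighted sum of $S_r$ over the unfinished vectors is $\sum_{r_\alpha=r}w_\alpha s_\alpha^r$.

Divide every unfinished vector of rank $r$ into portions proportional to the numbers $w_\alpha s_\alpha^r$ with $r_\alpha=r$. In portion $\alpha$, split each nonzero entry into $0$ and $s_\alpha$. Starting from a vector $e$, the outcome with $r$ entries equal to $s_\alpha$ has relative weight $S_r(e)/s_\alpha^r$. Its total weight is therefore $w_\alpha$. The other outcomes have lower rank and pass to the next stage. ∎

### 4.2. Two materials and an ideal conductor

Table 1 lists the five regions that occur.

**Table 1.** Multipliers and optimal fields for $E_0=I$.

| Region | $b$ | $g$ | Material 1 | Material 2 |
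|---|---|---|---|---|
| I | $k_1$ | $0$ | trace $a/k_1$ | blocks |
| II | $k_1$ | $>0$ | plates, rods | blocks |
| III | $k_1$ | $>0$ | plates, rods | rods, blocks |
| IV | between $k_1$ and $k_2$ | $>0$ | plates | rods, blocks |
| V | $k_2$ | $0$ | plates | trace $a/k_2$ |

*Proof of Theorem 2.* By Lemma 6, it suffices to construct a tight laminate for all $m_1,m_2>0$ with $m_1+m_2<1$ and to compute its energy.

**Regions II–IV.** Fix $m_2$ and put $z_1=\sqrt{2+2k_1/k_2}$. For $z\in[z_1,2]$ and $t\in(0,1)$, let $\rho=z/(1+z)$ and
$$a=\frac{k_2z(1+z)}{2t},\qquad b=\frac{k_2(z^2-2)}2,\qquad g=\frac{k_2t(1+z)(2-z)}2. \tag{4.2}$$
Then $k_1\le b\le k_2$ and $g\ge0$. For material 2, Lemma 1 gives
$$\gamma^2=\gamma^3=k_2(1+z)^2/t^2 .$$
So the block of size $1/t$ and the rod of size $1/(\rho t)$ are both optimal.

For $\theta\in[0,1]$, determine $t$ and $y$ from
$$y=\theta(1-t),\qquad t^3+3y\rho^2t^2=m_2 .$$
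After substitution of $y$, the left side of the second equation increases strictly from 0 to 1 on $0\le t\le1$. Hence $t$ depends continuously on $\theta$ and $z$. Follow this continuous path of parameters:

- **II.** Take $\theta=0$ and $b=k_1$. Let $g$ increase from $0$ to its value in (4.2) at $z=z_1$, with $a=(k_2+2k_1)/t+g/t^2$.
- **III.** Use (4.2) with $z=z_1$, and let $\theta$ increase from 0 to 1.
- **IV.** Use (4.2) with $\theta=1$, and let $z$ increase from $z_1$ to 2.

On part II the block of size $1/t$ remains optimal for material 2. Indeed, $\gamma^3-\gamma^2$ is concave in $g$ along this part and nonnegative at both ends.

Put $c=a/k_1$, and take the following fields:

- material 2: blocks of size $1/t$ and weight $t^3$, and rods of size $1/(\rho t)$ and weight $3y\rho^2t^2$;
- material 1: rods of size $c/2$ and weight $12(1-t-y)/c^2$, and plates of size $c$.

Rods of material 1 occur only when $b=k_1$, so all these fields are optimal. Their sizes are ordered as Lemma 7 requires, and (4.1) holds for $j=2,3$.

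The rods have size at least $1/t$ and contribute $3(1-t)$ to $S_2$. They therefore contribute at most $6t(1-t)$ to $S_1$, while the blocks contribute $3t^2$. The sum is less than 3, so (4.1) for $j=1$ determines a positive weight for the plates.

Lemma 7 now gives a tight laminate. Its fraction of material 2 is $m_2$, and its fraction of material 1 satisfies
$$m_1c=3-3t^2-2\sqrt{3y(m_2-t^3)}. \tag{4.3}$$
Its energy is
$$3k_2(t+2y)+k_1\big[m_1c^2-6(1-t-y)\big]=3F(t,y).$$
Along the path, $m_1$ varies continuously from $m^+$ to $m^-$, so every intermediate value occurs.

It remains to see that this pair $(t,y)$ minimizes $F$. Keep $m_1,m_2$ and the multipliers fixed. Take any allowed pair $(t,y)$ with $t^3<m_2$, and define $c$ by (4.3). Apply (2.1) to blocks of size $1/t$ and weight $t^3$, and to rods of size $\sqrt{3y/(m_2-t^3)}$ and weight $m_2-t^3$. This gives
$$3k_2(t+2y)\ge2a(3-m_1c)-6b(t+y)-2g-m_2\gamma(k_2).$$
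Also $k_1c^2\ge2ac-\gamma(k_1)$ and $k_1\le b$. Hence $3F(t,y)\ge L(a,b,g)$. The case $t^3=m_2$ follows by continuity.

**Regions I and V.** Here we use the coating principle of Albin, Cherkaev and Nesi (2007). At the two ends of the path, $g=0$ and $b=k_j$, where $j=1$ at $m^+$ and $j=2$ at $m^-$. Every field in $\mathcal O$ with trace $c_j=a/k_j$ is then optimal for material $j$, and $c_j>3$.

For $1\le x<c_j/3$, laminate the structure successively with the fields
$$(c_j-2,\,1,\,1),\qquad(x,\,c_j-x-1,\,1),\qquad(x,\,x,\,c_j-2x)$$
of material $j$. Choose the proportions so that the mean becomes $(x,1,1)$, then $(x,x,1)$, then $(x,x,x)$. The original structure occupies the fraction $(c_j-3x)/(c_j-3)$, which can be any number in $(0,1]$. Dividing the fields and $a$ by $x$ gives a tight laminate with mean $I$.

We thus obtain tight laminates on all segments from the curve $m_1=m^+$ toward pure material 1, and from the curve $m_1=m^-$ toward pure material 2. These segments cover the remaining fractions:

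- If $m_1>m^+$, the ray from pure material 1 through $m$ reaches the edge $m_1=0$, where $m^+>0$. It therefore crosses the first curve.
- If $m_1<m^-$, the ray from pure material 2 through $m$ reaches the edge $m_2=0$, where $m^-=0<m_1$. It therefore crosses the second curve.

The energy is $\max_aL(a,k_j,0)$. By Lemma 1, this gives the first and last formulas of the theorem. ∎

### 4.3. Any number of materials and anisotropic loading

*Proof of Theorem 4.* The hypothesis persists when the fractions decrease. By Lemma 6, it suffices to construct a tight laminate whenever it holds.

Since $\gamma(k)\ge a^2/k$, the concave function $L$ tends to $-\infty$ at infinity in $[0,\infty)^3$. Let $(a,b,g)$ maximize it. Then $a>0$, because $L\le0$ when $a=0$ and $L(a,0,0)>0$ for small $a$.

The gradient of each $\gamma^r$ in $(a,b,g)$ is $2(S_1,-S_2,-S_3)$, evaluated at the corresponding field. The optimality conditions therefore divide each $m_i$ among optimal plates, rods and blocks of material $i$, in such a way that the weighted sums $\Sigma_j$ of $S_j$ satisfy
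$$\Sigma_1=S_1(E_0),\qquad\Sigma_2\le S_2(E_0),\qquad\Sigma_3\le S_3(E_0).$$
The second relation is an equality if $b>0$, and the third is an equality if $g>0$.

By Lemma 1, an optimal plate, rod or block of size $s$ has $s\le a/k$ and $a^2/k\le\gamma(k)\le4as$. Thus all these sizes obey
$$s\ge\frac a{4k_n}\ge3a\sum_i\frac{m_i}{k_i}\ge\Sigma_1=\operatorname{tr}E_0. \tag{4.4}$$

If $b=0$, there are no plates. Then (4.4) gives $\Sigma_2\ge\frac12S_1(E_0)^2>S_2(E_0)$, which is impossible. Hence $b>0$ and $\Sigma_2=S_2(E_0)$.

Suppose that $\Sigma_3<S_3(E_0)$. Then $g=0$, and rods occur only in a material with $k=b$. In that material, four parts of rods can be replaced by three parts of optimal blocks and one part of optimal plates without changing $\Sigma_1$ or $\Sigma_2$. With no rods left, (4.4) would give
$$\Sigma_3\ge\tfrac13S_1(E_0)S_2(E_0)>S_3(E_0).$$
A partial replacement therefore makes $\Sigma_3=S_3(E_0)$. So we may assume (4.1).

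It remains to check the order of the sizes. Optimal plates have size at least $a/b$, and optimal rods and blocks have size at most $a/b$. To compare blocks with rods, note that a block of size $s$ and a rod of size $s\sqrt{3/2}$ have the same norm. The value of $G$ on the block exceeds its value on the rod by $s\chi(s)$, where
$$\chi(s)=(6-2\sqrt6)a-3bs-2gs^2$$
is strictly decreasing. An optimal block of size $s$, in any material, has $\chi(s)\ge0$. An optimal rod of size $s'$ has $\chi(s'\sqrt{2/3})\le0$. Hence $s<s'$, and Lemma 7 gives the tight laminate. ∎

## 5. Remarks on finite contrast

**Composites without an ideal conductor.** Take $E_0=I$ and $g=0$ in Theorem 1, and maximize over $a$. For every layout and every $b>0$,
$$\frac13\operatorname{tr}K_*\ \ge\ \Big(\sum_{i=1}^n\frac{m_i}{\min(3k_i,\ k_i+2b)}\Big)^{-1}-2b .$$
This is a spatial form of Nesi's bound, with no hypothesis on the geometry. At $b=k_1$ it is the Hashin–Shtrikman bound. At $b=k_2$ it tends, as $m_1\to0$, to the Hashin–Shtrikman bound of the remaining materials.

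**What remains open.** When all conductivities are finite, $B$ is a valid bound, but we do not claim that it is exact outside the Hashin–Shtrikman range. Nor do we claim exactness for all anisotropic loadings beyond the range of Theorem 4. The current $J$ is in general not symmetric, so the construction does not directly provide trial stresses for three-dimensional elasticity.
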